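\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}

\title[Indivisibility of ray class groups]{A short proof of an indivisibility theorem for ray class groups of real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell,p\geq 5$ be primes with $\ell\equiv 1 \pmod p$. Consider the real quadratic fields in which $\ell$ splits and whose ray class group modulo $\ell$ has minus part of order prime to $p$. Lecouturier and Maire showed that if there is one such field, then there are $\gg \sqrt{X}/\log X$ of them with discriminant below $X$, and that this persists under an additional condition on a Jacobi symbol. We give a short proof of their theorem, with fewer restrictions on that symbol. It rests on an explicit modular form of weight $\frac32$, a sum of products of unary theta series and Eisenstein series of weight one, whose coefficients modulo $p$ are computed by a telescoping sum. The Eisenstein ideal, central $L$-values and the Shimura correspondence are not needed.
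\end{abstract}

\maketitle

\section*{Introduction}

According to the heuristics of Cohen and Lenstra \cite{CL}, a given odd prime $p$ should fail to divide the class number for a positive proportion of quadratic fields. For $p\geq5$, Kohnen and Ono \cite{KO} found $\gg\sqrt X/\log X$ imaginary quadratic fields with this property and absolute discriminant below $X$, by applying Sturm's bound to a modular form of weight $\frac32$. Their method was carried over to real quadratic fields by Ono \cite{Ono} and Byeon \cite{Byeon}; for recent work on CM extensions, see Ho\`ang \cite{Hoang}.

\medskip

This note concerns the analogue for ray class groups, due to Lecouturier and Maire \cite{LM}. Let $K$ be the real quadratic field of discriminant $\Delta$, and let $\Cl_{K,\ell}$ be its ray class group modulo a prime number $\ell$. Write $h_\ell^-(\Delta)$ for the order of the subgroup of $\Cl_{K,\ell}$ on which the non-trivial automorphism of $K$ acts by $-1$. For an odd positive integer $Q$, put
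$$\Dd(\ell,p,Q):=\Big\{\Delta>0 \text{ fundamental discriminant} : \leg{\Delta}{Q}=-1,\ \leg{\Delta}{\ell}=1,\ p\nmid h_\ell^-(\Delta)\Big\}.$$

\begin{Theorem}\label{main}
Let $\ell,p\geq5$ be primes with $\ell\equiv1\pmod p$, and let $Q$ be an odd positive integer. If $\Dd(\ell,p,Q)$ is not empty, then, as $X\to\infty$,
$$\#\{\Delta\in\Dd(\ell,p,Q) : \Delta<X\}\gg_{p,\ell,Q}\frac{\sqrt X}{\log X}.$$
\end{Theorem}

This contains \cite[Theorem 1]{LM}, where $Q$ is also required to be squarefree, prime to $p\ell$, and $\not\equiv\pm1\pmod p$. The version without $Q$ follows by taking for $Q$ an odd prime which is inert in the field assumed to exist.

\begin{remark}
The application to quadratic twists of $X_0(11)$ in \cite[\S5]{LM} needs the count for $(\ell,p,Q)=(11,5,5)$, which is treated there by a separate argument. Here it is a special case of Theorem \ref{main}. Indeed $12\in\Dd(11,5,5)$ by Lemma \ref{lem_ray} below, since $\Q(\sqrt3)$ has class number one and $2+\sqrt3$ reduces to $7$ and $8$ modulo the primes above $11$, while the non-zero fifth powers are $\pm1$.
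\end{remark}

Most of the work in \cite{LM} goes into producing a form of weight $\frac32$ modulo $p$ which detects the condition $p\nmid h^-_\ell(\Delta)$. It uses Mazur's Eisenstein ideal \cite{Mazur}, Popa's formula for central $L$-values \cite{Popa}, the generalized Shimura correspondence of Baruch and Mao \cite{BM}, and local computations at $2$. We write down such a form directly. The proof has three steps.

\medskip

The first step (\S\ref{sec_formula}) concerns the class number times the discrete logarithm of the fundamental unit. We express it as a sum, over the binary quadratic forms $[a,b,c]$ with $a>0>c$, of a function $\kappa$ of $(a,b,c)$ modulo $\ell$. This is a combinatorial version of the evaluation of the Shimura class on closed geodesics, as used in \cite{DHRV} and \cite[\S2]{LM}. The function $\kappa$ is essentially the one in Merel's description of that class by Manin symbols \cite{Merel}. There are similar product formulas for the unit itself, see \cite{OS}.

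The second step (\S\ref{sec_modular}) is to observe that the generating series of these sums is modular, simply because $\kappa$ is periodic and is odd in $(a,c)$. The sum over $b$ is a theta series, and the sum over $(a,c)$ is an Eisenstein series of weight one. Finite sums of this shape are familiar as Fourier coefficients from the work of Kohnen--Zagier \cite{KZ} and Skoruppa \cite{Sko}.

The third step (\S\ref{sec_proof}) is the argument with Sturm's bound from \cite{KO,Ono,Byeon}. We follow \cite[Lemma 4.2]{LM}, with one change: the auxiliary prime is taken to be inert, rather than split, in the relevant fields of small discriminant. Any non-zero coefficient can then serve as a starting point, and the extension of a theorem of Bruinier and Ono \cite{BO} used in \cite[Lemma 4.1]{LM} becomes unnecessary.

\section*{Notation}

We fix $\ell,p,Q$ as in Theorem \ref{main} and a surjective homomorphism $\lambda:\F_\ell^\times\to\F_p$. As $p$ is odd, $\lambda(-1)=0$. The letter $\Delta$ always stands for the discriminant of a real quadratic field, with class number $h(\Delta)$ and fundamental unit $\epsilon_\Delta>1$. If $\ell$ splits in this field, $\lf$ is a prime above $\ell$ and $\epsilon$ is a unit, we put $\lambda_\lf(\epsilon):=\lambda(\epsilon\bmod\lf)$.

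Let $\Delta_0$ be the least element of $\Dd(\ell,p,Q)$, and choose $\delta\in\F_\ell^\times$ with $\delta^2=\Delta_0 \bmod \ell$. Put
$$M:=\ell Q,\qquad N:=4M^2.$$
We call an integer $n$ \emph{admissible} if $n\equiv\Delta_0\pmod\ell$ and $\leg nQ=-1$. This depends only on $n$ modulo $M$. An admissible integer is prime to $M$ and is not a square modulo $M$.

\section{Arithmetic background}

\subsection{Ray class groups}
The following criterion is \cite[Proposition 1.6]{LM}. We include a direct proof.

\begin{lem}\label{lem_ray}
Suppose that $\ell$ splits in $K=\Q(\sqrt\Delta)$, and let $\lf$ be a prime above $\ell$. Then $p\nmid h_\ell^-(\Delta)$ if and only if $h(\Delta)\lambda_\lf(\epsilon_\Delta)\neq0$ in $\F_p$.
\end{lem}

\begin{proof}
Let $\sigma$ be the non-trivial automorphism of $K$. As $p$ is odd, the sequence
$$\Oo_K^\times\longrightarrow(\Oo_K/\ell)^\times\longrightarrow\Cl_{K,\ell}\longrightarrow\Cl_K\longrightarrow1$$
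remains exact when we tensor with $\Z_p$ and take the $(-1)$-eigenspaces of $\sigma$. On $\Oo_K^\times\otimes\Z_p$, which is generated by $\epsilon_\Delta$, and on $\Cl_K\otimes\Z_p$, the action of $\sigma$ is by $-1$. Since $\sigma$ exchanges the two factors of $(\Oo_K/\ell)^\times=\F_\ell^\times\times\F_\ell^\times$, reduction modulo $\lf$ identifies the second eigenspace with the cyclic $p$-group $\F_\ell^\times\otimes\Z_p$. Hence $p\nmid h^-_\ell(\Delta)$ exactly when $p\nmid h(\Delta)$ and $\epsilon_\Delta \bmod \lf$ generates this cyclic group. The last condition means that $\lambda_\lf(\epsilon_\Delta)\ne0$.
\end{proof}

\subsection{Binary quadratic forms}\label{sec_forms}
For an integral form $F=[a,b,c]=ax^2+bxy+cy^2$ of discriminant $n=b^2-4ac$, put
$$B_F:=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix}.$$
This matrix has trace $0$ and determinant $-n$, and $B_{F\circ\gamma}=\gamma^{-1}B_F\gamma$ for $\gamma\in\SL_2(\Z)$. By a \emph{class} we mean an $\SL_2(\Z)$-orbit of forms, primitive or not.

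Suppose that $n>0$ is not a square. Let $e=\gcd(a,b,c)$ and $d=n/e^2$, and let $(t,u)$ be the least positive solution of $t^2-du^2=4$. The unit and the fundamental automorph attached to $F$ are
\begin{equation}\label{eq_automorph}
\eta_F=\eta_d:=\frac t2+\frac u{2e}\sqrt n,\qquad \gamma_F:=\frac t2\,I+\frac u{2e}B_F\in\SL_2(\Z).
\end{equation}
We recall two classical facts about them.

\subsubsection{Reduction theory}
The form $[a,b,c]$ is called \emph{simple} if $a>0>c$. There are finitely many simple forms of discriminant $n$. Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $T'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. If $F$ is simple, then so is exactly one of
$$F\circ T=[a,\,b+2a,\,a+b+c],\qquad F\circ T'=[a+b+c,\,b+2c,\,c].$$
Every class of discriminant $n$ contains simple forms. Under this operation they make up a single cycle $F_0,F_1,\dots,F_k=F_0$, and going once around the cycle gives the fundamental automorph:
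\begin{equation}\label{eq_cycle}
F_{i+1}=F_i\circ\gamma_i,\qquad\gamma_i\in\{T,T'\},\qquad\gamma_0\gamma_1\cdots\gamma_{k-1}=\gamma_{F_0}.
\end{equation}
This is the periodic ``river'' of \cite[First Lecture]{Conway}; see also \cite{CZ,OS}.

\subsubsection{The class number formula}
Let $h^+(d)$ be the number of primitive classes of non-square discriminant $d>0$. Dirichlet's formula
$$h^+(d)\log\eta_d=\sqrt d\,\sum_{k\geq1}\leg dk\frac1k$$
holds whether or not $d$ is fundamental \cite[Part Four]{Landau}, and for $d=\Delta$ both sides equal $2h(\Delta)\log\epsilon_\Delta$. A form of discriminant $\Delta m^2$ is $m/f$ times a primitive form of discriminant $\Delta f^2$, for a unique positive divisor $f$ of $m$. Comparing Euler factors for $d=\Delta f^2$ and $d=\Delta$, and summing over $f$, we obtain
\begin{equation}\label{eq_dirichlet}
\prod_{F}\eta_F=\epsilon_\Delta^{\,2h(\Delta)w_\Delta(m)},\qquad
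w_\Delta(m):=\sum_{f\mid m}f\prod_{\substack{s\mid f\\ s\text{ prime}}}\Big(1-\leg\Delta s\frac1s\Big),
\end{equation}
where $F$ runs over the classes of discriminant $\Delta m^2$. The function $w_\Delta$ is multiplicative with integer values. For a prime $r$ with $\leg\Delta r=-1$ we have
\begin{equation}\label{eq_w}
w_\Delta(r)=r+2,\qquad w_\Delta(r^2)=r^2+2r+2.
\end{equation}

\section{A finite formula for the discrete logarithm}\label{sec_formula}

Let $v=(x,y)$ be a non-zero row vector in $\F_\ell^2$. For each choice of sign, either two or three terms of the triple $(x,\,y,\,x\pm y)$ are non-zero. Let $\mu^\pm(v)\in\F_p$ be the average of $\lambda$ over these non-zero terms; it makes sense because $p\geq5$. For $\xi\in\F_\ell^\times$ we have
\begin{equation}\label{eq_mu}
\mu^\pm(\xi v)=\mu^\pm(v)+\lambda(\xi),\qquad \mu^+(v)=\mu^-(vT)=\mu^-(vT').
\end{equation}
The first identity is clear. For the second, note that $vT=(x,x+y)$ and $vT'=(x+y,y)$, so that the three triples involved agree up to order and signs.

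Let $F$ be a form of admissible discriminant. Modulo $\ell$, the matrix $B_F$ has the two distinct eigenvalues $\pm\delta$. Choose a non-zero $v\in\F_\ell^2$ with $vB_F=\delta v$, and put
$$\kappa(F):=\mu^+(v)-\mu^-(v)\in\F_p.$$
By \eqref{eq_mu} this is independent of the choice of $v$, so it depends only on $F$ modulo $\ell$. Changing the signs of $a$ and $c$ conjugates $B_F$ by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. This replaces $(x,y)$ by $(x,-y)$, and so exchanges $\mu^+$ and $\mu^-$. Therefore
\begin{equation}\label{eq_odd}
\kappa([-a,b,-c])=-\kappa([a,b,c]).
\end{equation}

\begin{prop}\label{prop_formula}
Let $n=\Delta m^2$ be admissible, with $m\geq1$, and let $\lf$ be the prime of $\Q(\sqrt\Delta)$ above $\ell$ such that $\sqrt n\equiv\delta\pmod\lf$. Then
$$\sum_{\substack{F\text{ simple}\\ \operatorname{disc}F=n}}\kappa(F)=2\,w_\Delta(m)\,h(\Delta)\,\lambda_\lf(\epsilon_\Delta).$$
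\end{prop}

\begin{proof}
Consider the cycle \eqref{eq_cycle} of one class. Choose $v_0\neq0$ with $v_0B_{F_0}=\delta v_0$, and put $v_{i+1}=v_i\gamma_i$. Then $v_iB_{F_i}=\delta v_i$ for all $i$. Moreover $v_k=v_0\gamma_{F_0}=(\eta_{F_0}\bmod\lf)\,v_0$ by \eqref{eq_automorph}, where the denominator $2e$ is prime to $\ell$ because $\ell\nmid 2n$. By \eqref{eq_mu}, the sum over the cycle telescopes:
$$\sum_{i=0}^{k-1}\kappa(F_i)=\sum_{i=0}^{k-1}\big(\mu^-(v_{i+1})-\mu^-(v_i)\big)=\mu^-(v_k)-\mu^-(v_0)=\lambda_\lf(\eta_{F_0}).$$
It remains to sum over the classes and to apply $\lambda_\lf$ to \eqref{eq_dirichlet}.
\end{proof}

\begin{rem}
Take $\ell=11$, $p=Q=5$, $\lambda(2)=1$, $\delta=1$ and $n=12$. The simple forms are $[1,0,-3]$, $[3,0,-1]$, $[1,2,-2]$, $[1,-2,-2]$, $[2,2,-1]$ and $[2,-2,-1]$. Using $v=(2a,b+1)$, one finds that $\kappa$ takes the values $1,1,3,4,4,3$, with sum $1\in\F_5$. On the other side $2+\sqrt3\equiv8\pmod\lf$, and $2\lambda(8)=1$.
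\end{rem}

\section{A modular form of weight $\frac32$}\label{sec_modular}

\subsection*{Notation}
We write $q=e^{2\pi iz}$, and $\Mm_k(\Gamma)$ for the space of holomorphic modular forms of weight $k$ on $\Gamma$. Half-integral weight is understood in the sense of Shimura \cite{Shimura}.

\subsection{Construction of the form}
For $a,b,c\in\Z$ with $b^2+4ac$ admissible, let $\phi(a,b,c)$ be the integer of absolute value less than $p/2$ which represents $\kappa([a,b,-c])$. For all other triples, put $\phi(a,b,c)=0$. Define
$$g=\sum_{n\geq1}A(n)q^n:=\sum_{b\in\Z}\ \sum_{a,c\geq1}\phi(a,b,c)\,q^{b^2+4ac}\in\Z[[q]].$$
We have $A(n)=0$ unless $n$ is admissible and $n\equiv0,1\pmod4$. In that case $n=\Delta m^2$ for a unique $\Delta$ and $m\geq1$, and Proposition \ref{prop_formula} reads
\begin{equation}\label{eq_coeff}
A(n)\equiv2\,w_\Delta(m)\,h(\Delta)\,\lambda_\lf(\epsilon_\Delta)\pmod p,\qquad\text{where }\sqrt n\equiv\delta\pmod\lf.
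\end{equation}

\begin{prop}\label{prop_modular}
The series $g$ belongs to $\Mm_{3/2}(\Gamma_1(N))$.
\end{prop}

\begin{proof}
The function $\phi$ has period $M$ in each variable, so that
$$g(z)=\sum_{\beta\bmod M}\theta_\beta(z)E_\beta(4Mz),$$
where
$$\theta_\beta:=\sum_{b\equiv\beta\ (M)}q^{b^2},\qquad E_\beta:=\sum_{a,c\geq1}\phi(a,\beta,c)\,q^{ac/M}.$$
The unary theta series $\theta_\beta$ lies in $\Mm_{1/2}(\Gamma_1(4M^2))$ by \cite[Proposition 2.1]{Shimura}. It is enough to show that $E_\beta\in\Mm_1(\Gamma(M))$, for then $E_\beta(4Mz)$ lies in $\Mm_1(\Gamma_1(4M^2))$.

Recall Hecke's Eisenstein series of weight one (\cite{Hecke}, or \cite[Chapter VII]{Sch}): for all $\alpha,j\in\Z/M\Z$, the space $\Mm_1(\Gamma(M))$ contains a form with expansion
$$\text{constant}+\sum_{\substack{a,c\in\Z,\ ac>0\\ a\equiv\alpha\ (M)}}\operatorname{sgn}(c)\,e^{2\pi ijc/M}q^{ac/M}.$$
The functions $(a,c)\mapsto\mathbf 1_{a\equiv\alpha}\,e^{2\pi ijc/M}$ span all functions on $(\Z/M\Z)^2$. Hence, for some $c_0\in\C$, this space contains
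$$E:=c_0+\frac12\sum_{ac>0}\operatorname{sgn}(c)\,\phi(a,\beta,c)\,q^{ac/M}.$$
By \eqref{eq_odd} we have $\phi(-a,\beta,-c)=-\phi(a,\beta,c)$, so $E=c_0+E_\beta$.

Finally, if $M\mid ac$ then $\beta^2+4ac$ is a square modulo $M$, and so $\phi(a,\beta,c)=0$. The average of the translates $E(z+j)$, for $j$ modulo $M$, is therefore the constant $c_0$. These translates lie in $\Mm_1(\Gamma(M))$, since $\Gamma(M)$ is normal in $\SL_2(\Z)$. A constant modular form of weight one is zero, so $E_\beta=E$.
\end{proof}

\subsection{Sturm's bound}
Sturm's theorem \cite[Theorem 1]{Sturm} applies to a form in $\Mm_k(\Gamma)\cap\Z[[q]]$, where $k$ is a positive integer and $\Gamma$ is a congruence subgroup. It says that if the form is non-zero modulo $p$, then its reduction vanishes at $q=0$ to order at most $\frac k{12}[\SL_2(\Z):\Gamma]$.

\begin{lem}\label{lem_sturm}
Let $r\nmid N$ be a prime, and put
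$$G_r:=\sum_{n\geq1}A(nr)q^n-(r+2)\sum_{n\geq1}A(n)q^{nr}.$$
If $G_r\not\equiv0\pmod p$, then the coefficient of $q^k$ in $G_r$ is prime to $p$ for some $k$ with $1\le k\leq N^2r$.
\end{lem}

\begin{proof}
The space $\Mm_{3/2}(\Gamma_1(N))$ is the sum of the spaces $\Mm_{3/2}(\Gamma_0(N),\chi)$, for $\chi$ modulo $N$. By \cite[Propositions 1.3 and 1.5]{Shimura}, the operators sending $\sum a_nq^n$ to $\sum a_{nr}q^n$ and to $\sum a_nq^{nr}$ both map $\Mm_{3/2}(\Gamma_0(N),\chi)$ into $\Mm_{3/2}(\Gamma_0(Nr),\chi\cdot\leg{4r}{\cdot})$. So $G_r$ has weight $\frac32$ and character $\leg{4r}{\cdot}$ on $\Gamma=\Gamma_1(N)\cap\Gamma_0(r)$, and $G_r^4\in\Mm_6(\Gamma)$. The index of $\Gamma$ is at most $N^2(r+1)$. By Sturm's theorem for $G_r^4$, the order of $G_r$ modulo $p$ is at most $N^2(r+1)/8$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

Put $C:=\max(N^2,\Delta_0)$. Let $P$ be $8$ times the product of the odd primes $s\leq C$ which do not divide $p\ell Q$. If $p\mid Q$, put $\rho=1$. Otherwise choose $\rho\in\{Q,4Q\}$ with $\rho\not\equiv-1\pmod p$, which is possible as $p\nmid3Q$. Let $S$ be the set of primes $r>C$ such that
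$$r\equiv1\pmod\ell,\qquad r\equiv Q\pmod P,\qquad r\equiv \rho\pmod p.$$
These conditions define an invertible residue class modulo $\ell Pp$, which depends only on $\ell,p,Q$.

Let $r\in S$. Then $p\nmid r+1$ and $r\equiv Q\pmod 8$, and $\leg rs=\leg Qs$ for every odd prime $s\leq C$ not dividing $M$. By quadratic reciprocity, $\leg sr=\leg sQ$ for these primes $s$ and for $s=2$. Consequently
\begin{equation}\label{eq_inert}
\leg nr=\leg nQ=-1\qquad\text{for every admissible } n \text{ with } 1\leq n\leq C.
\end{equation}

\begin{lem}\label{lem_key}
Every $r\in S$ divides some $\Delta\in\Dd(\ell,p,Q)$ with $\Delta\leq Cr^2$.
\end{lem}

\begin{proof}
We first check that, for $1\leq n\leq C$,
\begin{equation}\label{eq_hecke}
A(nr^2)\equiv(r+2)A(n),\qquad A(nr^4)\equiv(r^2+2r+2)A(n)\pmod p.
\end{equation}
If $n$ is not admissible, or if $n\equiv2,3\pmod4$, then the same is true of $nr^2$ and $nr^4$, because $r\equiv1\pmod\ell$ and $r\nmid2Q$. All the terms then vanish. Otherwise $n=\Delta m^2$, where $r\nmid m$ and $\leg\Delta r=-1$ by \eqref{eq_inert}. As $r\equiv1\pmod\ell$, formula \eqref{eq_coeff} applies to $n$, $nr^2$ and $nr^4$ with the same prime $\lf$, and \eqref{eq_hecke} follows from \eqref{eq_w}.

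For every $n\geq1$, the coefficient of $q^{nr}$ in $G_r$ is $A(nr^2)-(r+2)A(n)$. By \eqref{eq_hecke}, it is divisible by $p$ when $n\leq C$, whereas for $n=\Delta_0r^2$ it is congruent to
$$\big(r^2+2r+2-(r+2)^2\big)A(\Delta_0)=-2(r+1)A(\Delta_0).$$
This is non-zero modulo $p$, since $p\nmid A(\Delta_0)$ by \eqref{eq_coeff} and Lemma \ref{lem_ray}. Lemma \ref{lem_sturm} now gives an index $k\leq Cr$ at which the coefficient of $G_r$ is prime to $p$. We have just seen that such a $k$ cannot be a multiple of $r$, so this coefficient is $A(kr)$.

In particular $A(kr)\neq0$, so $kr$ is admissible and of the form $\Delta m^2$. It follows that $\leg\Delta Q=-1$ and $\leg\Delta\ell=1$. Since $p\nmid A(kr)$, formula \eqref{eq_coeff} and Lemma \ref{lem_ray} give $p\nmid h_\ell^-(\Delta)$. Finally $\Delta\leq kr\leq Cr^2$, and $r\mid\Delta$ because $r$ divides $kr$ exactly once.
\end{proof}

By the prime number theorem for arithmetic progressions, the number of $r\in S$ with $X^{1/3}<r<\sqrt{X/C}$ is $\gg_{p,\ell,Q}\sqrt X/\log X$ for large $X$. By Lemma \ref{lem_key}, each of them divides an element of $\Dd(\ell,p,Q)$ smaller than $X$. A positive integer smaller than $X$ has at most two prime factors exceeding $X^{1/3}$, so there are at least half as many such elements as there are primes $r$. This proves Theorem \ref{main}. \qed

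\end{document}
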